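# Escape probabilities and noise-dependent stability of reflected Brownian motion in an orthant

Claude

*Autonomous unpublished manuscript*

**Abstract.** A semimartingale reflected Brownian motion in $\mathbb R_+^d$ is specified by a drift $\theta$, a covariance matrix $\Sigma$ and a reflection matrix $R$. For $d\le3$, positive recurrence is known to depend on $(\theta,R)$ only. We show that for $d\ge5$ no criterion of this kind exists, even after discarding a Lebesgue null set of parameters. There is an open set of pairs $(\theta,R)$ for each of which the process is transient, null recurrent or positive recurrent according to the value of one variance. All three behaviors persist under small perturbations of all the data. In the positive recurrent case the stationary distribution has infinite mean. The proof places a reflected Brownian motion in a quadrant, which can escape along either axis, inside a three-dimensional spiral. Its escape probability, computed from a kernel functional equation, governs the random factor by which each turn of the spiral multiplies the state.

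**Keywords.** Reflected Brownian motion; Escape probability; Functional equation; Positive recurrence; Null recurrence; Fluid path.

## 1. Introduction

### 1.1. Model and goal

Let $Z$ be a semimartingale reflected Brownian motion (SRBM) in $\mathbb R_+^d$ with data $(\theta,\Sigma,R)$, that is,
$$Z(t)=Z(0)+W(t)+\theta t+RY(t).\tag{1}$$
Here $W$ is a centered Brownian motion with positive definite covariance $\Sigma$. Each $Y_i$ is continuous and non-decreasing, starts from $0$, and grows only when $Z_i=0$.

The process is *recurrent* if, from every starting point, it almost surely hits every neighborhood of the origin. A recurrent process is *positive recurrent* if all these hitting times have finite mean, and *null recurrent* otherwise. The process is *transient* if $|Z(t)|\to\infty$ almost surely from every starting point. Throughout, $|\cdot|$ is the maximum norm.

Our goal is to decide whether the long-time behavior of $Z$ can be read from $(\theta,R)$, at least for almost every such pair. We show that it cannot when $d\ge5$.

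For a large number $N$, set
$$\theta_N=-\begin{pmatrix}4N\\2N^2+N\\1\\1\\1\end{pmatrix},\qquad
R_N=\begin{pmatrix}
1&2&0&4N-1&0\\
2&1&2N^2&2N^2+N-1&0\\
N^{-2}&0&1&1+\frac15N^{-2}&0\\
0&0&0&1&1+\frac53N^2\\
0&0&2&0&1
\end{pmatrix}.\tag{2}$$
If $d>5$, we complete $\theta_N$ with entries $-1$ and $R_N$ with an identity block. For $0<s<1$, let
$$\Sigma_s=\operatorname{diag}(s,1-s,0,\dots,0),\qquad s^*=\frac{\log(9/2)}{\log 6}\approx0.839 .$$

**Theorem 1 (Three regimes).** *Let $d\ge5$ and let $\Lambda$ be a compact subset of $(0,1)\setminus\{1/5,s^*\}$. For every sufficiently large $N$ there is $\varepsilon>0$ with the following property. If $s\in\Lambda$, and $(\theta,\Sigma,R)$ is within $\varepsilon$ of $(\theta_N,\Sigma_s,R_N)$ with $\Sigma$ positive definite, then $Z$ is*

1. *positive recurrent, with a stationary distribution of infinite mean, if $s<1/5$;*
2. *null recurrent if $1/5<s<s^*$;*
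3. *transient if $s>s^*$.*

The process $\lambda Z(t/\lambda)$ has data $(\theta,\lambda\Sigma,R)$, so multiplying $\Sigma$ by a positive constant does not change the regime. The choice $\Lambda=\{1/10,1/2,9/10\}$ therefore gives the following.

**Corollary 2.** *For each $d\ge5$ there are a non-empty open set $\mathcal U$ of pairs $(\theta,R)$ and a number $\nu>0$ such that, for all $(\theta,R)\in\mathcal U$, the SRBM with covariance*
$$\operatorname{diag}(9,a,\nu,\dots,\nu)$$
*is transient for $a=1$, null recurrent for $a=9$, and positive recurrent for $a=81$. The same holds for all covariances close enough to these three.*

The known characterizations of positive recurrence do not involve $\Sigma$. Harrison and Williams [13] treated M-matrices, and Hobson and Rogers [14] the quadrant. Dupuis and Williams [6] proved in every dimension that $Z$ is positive recurrent if all *fluid paths*, the solutions of (1) with $W=0$, tend to the origin. Under that condition the stationary distribution has exponential moments [4]. El Kharroubi, Ben Tahar and Yaacoubi [7, 8] and Bramson, Dai and Harrison [3] completed the case $d=3$, where the fluid condition is also necessary. The classification in higher dimensions is stated as an open problem in [3].

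The closest earlier result is due to Bramson [2], who found positive recurrent SRBMs in dimension six with a divergent fluid path. Along that path several coordinates have exactly zero drift, and the proof relies on their diffusive fluctuations. Exact cancellations of this kind are also what allows $\Sigma$ to separate null recurrence from transience for a driftless process in a wedge [20]. Such examples are compatible with a classification by $(\theta,R)$ outside a critical set of measure zero.

Corollary 2 excludes any such classification. Together with [6], it also shows that the converse of the Dupuis–Williams theorem fails on an open set of data. We do not treat $d=4$, or the two threshold values of $s$.

### 1.2. Definition of the process and standard facts

A matrix is completely-$\mathcal S$ if each principal submatrix maps some positive vector to a positive vector. This is an open condition. It holds for $R_N$, which is non-negative with unit diagonal. We use four facts.

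**(F1)** If $R$ is completely-$\mathcal S$, then (1) has a weak solution, unique in law. It is a Feller strong Markov process and spends zero time on the boundary [19]. The measures $dY_i$ do not charge the times at which two coordinates vanish [18].

**(F2)** If $R$ is completely-$\mathcal S$, there is a constant $C$ such that every solution $z=x+Ry$ of the reflection problem for a continuous path $x$ satisfies
$$\operatorname{osc}(z,I)+\operatorname{osc}(y,I)\le C\operatorname{osc}(x,I)$$
on every interval $I$ [1]. Moving $(R'-R)y$ into $x$ shows that one constant serves for all $R'$ near $R$.

It follows that the triples $(Z,Y,W)$ are tight when the data and starting points converge. Every limit point solves the limiting equation, with $W$ a Brownian motion in the joint filtration. By (F1), the law of an SRBM is thus continuous in its data and its starting point.

**(F3)** For each non-empty open set $O\subset(0,\infty)^d$, the probability $\mathbb P_z[Z(1)\in O]$ is bounded away from zero on compact sets. Indeed, by (F1) the process visits the interior before time $1$, and from there a Brownian path can reach $O$ without touching the boundary. The probability is therefore positive. It is lower semicontinuous by the Feller property.

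**(F4)** In dimension one, if $z=z(0)+x+y$ is the reflection of a path $x$ with $x(0)=0$, then for $u\le t$,
$$y(t)-y(u)\le\max_{u\le v\le t}\big(x(u)-x(v)\big),\qquad
z(t)\le\max_{0\le v\le t}\big(x(t)-x(v)+z(0)\mathbf 1_{v=0}\big).$$

### 1.3. From the quadrant to the orthant

Our starting point is the work of Ernst, Franceschi and Huang [9]. They study a reflected Brownian motion in a quadrant with exactly two possible fates. They describe the probability of each fate by an oblique Neumann problem, which they convert into a kernel equation for Laplace transforms. The resulting probability depends on the covariance. We use this dependence to change the stability of a larger system.

The planar process that suits our purpose is the one of Fomichov, Franceschi and Ivanovs [10], whose two fates are escapes along the two axes. It occupies coordinates 1 and 2 in (2). Coordinates 3, 4 and 5 form a spiral of the type introduced by Bernard and El Kharroubi [1].

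Once per turn, the spiral brings the planar process close to its corner and releases it. The turn multiplies the size of the state by about $2$ or about $1/3$, depending on the axis chosen. This choice is made on a spatial scale of order one, however large the state is. The influence of $\Sigma$ therefore survives at infinity.

Random branching of fluid trajectories, known as scattering, goes back to Malyshev [17] and Ignatyuk and Malyshev [15] for random walks. Related phenomena in queueing models include random fluid limits [11], thick regions of null recurrence [16], and stability that depends on the service distributions [5]. For a random walk, the jumps on every face can be prescribed separately. For an SRBM, the behavior on all faces comes from a single vector and a single matrix, and the difficulty is to produce scattering under this constraint.

### 1.4. Plan

Section 2 establishes the two fates of the planar process. Section 3 derives its functional equation and its escape probability from the corner (Theorem 8). These two sections follow [9] and concern a special case of the model of [10]; we claim no novelty for them. Section 4 describes the fluid paths of (2). Section 5 estimates the law of the gain over one turn, uniformly under perturbation of the data (Theorem 15). Section 6 proves Theorem 1.

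## 2. General properties of the planar process

In this section we show that the planar process escapes along one of the two axes, with probabilities that are continuous in the parameters.

Let $W_1,W_2$ be independent Brownian motions with variances $s_1=s$ and $s_2=1-s$. Consider the SRBM
$$\begin{cases}
Q_1(t)=u+W_1(t)-t+L_1(t)+2L_2(t),\\
Q_2(t)=v+W_2(t)-t+2L_1(t)+L_2(t).
\end{cases}\tag{3}$$
Define
$$X_1=Q_2-2Q_1,\qquad X_2=Q_1-2Q_2,\qquad f_i(s;u,v)=\mathbb P_{(u,v)}[X_i(t)\to+\infty].$$
Since $X_1+X_2\le0$, the two events are disjoint. Each $X_i$ eliminates one of the local times. For instance,
$$X_1(t)=X_1(0)+W_2(t)-2W_1(t)+t-3L_2(t).\tag{4}$$

**Lemma 3.** *If $X_i(0)=x>0$, then $f_i\ge1-e^{-x/2}$.*

*Proof.* Take $i=1$. While $X_1>0$ we have $Q_2>0$, so $L_2$ is constant. By (4), $X_1$ is then a Brownian motion with drift $1$ and variance at most $4$. It stays positive and tends to infinity with probability at least $1-e^{-x/2}$. The case $i=2$ is symmetric. ∎

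**Proposition 4 (Two fates).** *We have $f_1+f_2=1$.*

*Proof.* Let $\Delta=Q_2-Q_1=v-u+W_2-W_1+L_1-L_2$. By (F1), $dL_1$ is carried by $\{\Delta>0\}$ and $dL_2$ by $\{\Delta<0\}$. Tanaka's formula gives
$$|\Delta(t)|\ge\beta(t)+L_1(t)+L_2(t)$$
for a standard Brownian motion $\beta$. Adding the equations in (3) gives
$$3\big(L_1(t)+L_2(t)\big)\ge2t-W_1(t)-W_2(t)-u-v.$$
Hence $|\Delta|\to\infty$. If $\Delta\to+\infty$, then $L_2$ is eventually constant, and $X_1\to+\infty$ by (4). If $\Delta\to-\infty$, then $X_2\to+\infty$ in the same way. ∎

**Lemma 5.** *The functions $f_i$ are continuous on $(0,1)\times\mathbb R_+^2$.*

*Proof.* Put $g(x)=(1-e^{-x/2})^+$. Lemma 3 and the Markov property give $f_i\ge\mathbb E[g(X_i(t))]$. By Proposition 4, the right side tends to $f_i$ as $t\to\infty$. For fixed $t$ it is continuous in $(s,u,v)$ by (F2). Both functions are therefore lower semicontinuous. Their sum is $1$, so both are continuous. ∎

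## 3. Functional equation and escape from the corner

Fix $s$, and write $f=f_1(s;\cdot,\cdot)$ and $p=f(0,0)$. We first obtain a boundary problem for $f$, then its functional equation. Evaluating that equation at three points of the kernel curve determines $p$.

**Proposition 6 (Neumann problem).** *The function $f$ is $C^2$ on $\mathbb R_+^2\setminus\{0\}$ and satisfies*
$$\tfrac12s_1f_{uu}+\tfrac12s_2f_{vv}-f_u-f_v=0,\tag{5}$$
$$f_u+2f_v=0\ \text{ on }\{u=0\},\qquad 2f_u+f_v=0\ \text{ on }\{v=0\}.\tag{6}$$
*Its gradient is bounded away from the corner, and $|z|\,|\nabla f(z)|\to0$ as $z\to0$. Moreover $f(0,v)\to1$ as $v\to\infty$, and $f(u,0)\to0$ as $u\to\infty$.*

*Proof.* The function $f$ is continuous and $f(Q)$ is a bounded martingale. So $f$ is smooth in the interior and satisfies (5) there.

Near a point $(0,v)$ with $v>0$, the process is a reflected Brownian motion in a half-plane, whose dynamics are invariant under vertical translations. If $\tilde f$ is a mollification of $f$ in the variable $v$, then $\tilde f(Q)$ is also a martingale until $Q$ leaves a neighborhood of that point.

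All $v$-derivatives of $\tilde f$ are continuous up to the side. Reading (5) as an ordinary differential equation in $u$, we see that $\tilde f$ is smooth up to the side. Since $L_1$ grows immediately from any point of the side, Itô's formula gives (6) for $\tilde f$.

The local Schauder estimate for oblique derivative problems [12, Section 6.7] bounds the $C^{2,1/2}$ norm of a solution on a half-disc by its supremum on a larger half-disc. Removing the mollification gives the regularity of $f$ and (6). The other side is treated in the same way.

Now apply this estimate and its interior version to $f-p$, on discs of radius proportional to $\min(|z|,1)$. The gradient bounds follow, because $f$ is bounded and continuous at $0$. The limits at infinity come from Lemma 3. ∎

For $x,y>0$, define
$$\psi(x,y)=\iint_{\mathbb R_+^2}e^{-xu-yv}f(u,v)\,du\,dv,$$
$$\psi_1(x)=\int_0^\infty e^{-xu}f(u,0)\,du,\qquad \psi_2(y)=\int_0^\infty e^{-yv}f(0,v)\,dv,$$
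and
$$K(x,y)=\tfrac12s_1x^2+\tfrac12s_2y^2-x-y,\quad k_1=\tfrac12s_2(y-2x)-1,\quad k_2=\tfrac12s_1(x-2y)-1 .$$

**Proposition 7 (Kernel equation).** *For $x,y>0$,*
$$K(x,y)\psi(x,y)=k_1(x,y)\psi_1(x)+k_2(x,y)\psi_2(y)+p.\tag{7}$$

*Proof.* By (5), the vector field
$$F=e^{-xu-yv}\Big(\tfrac12s_1f_u+(\tfrac12s_1x-1)f,\ \ \tfrac12s_2f_v+(\tfrac12s_2y-1)f\Big)$$
has divergence $-Ke^{-xu-yv}f$. Integrate over the quadrant with a small disc around the corner removed. By Proposition 6, the flux through the arc tends to zero with its radius. Hence
$$K\psi=\int_0^\infty F_1(0,v)\,dv+\int_0^\infty F_2(u,0)\,du,$$
where the integrals are improper at $0$. By (6) and an integration by parts, they equal $k_2\psi_2+s_1p$ and $k_1\psi_1+s_2p$. Finally, $s_1+s_2=1$. ∎

**Theorem 8 (Escape from the corner).** *We have*
$$f_1(s;0,0)=p(s):=\frac{1+s}{3}.$$

*Proof.* Put $x_0=2/s_1$ and $y_0=2/s_2$. The ellipse $K=0$ passes through $(x_0,y_0)$, $(x_0,0)$ and $(0,y_0)$. At the first point, (7) reads
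$$p=\frac{2s_2}{s_1}\psi_1(x_0)+\frac{2s_1}{s_2}\psi_2(y_0).\tag{8}$$

Approach $(x_0,0)$ along the ellipse with $y\downarrow0$. Then $x=x_0+y+o(y)$, so $k_2\sim-s_1y/2$. Also $y\psi_2(y)\to1$. Equation (7) yields
$$\psi_1(x_0)=\frac{s_1(p-s_1/2)}{1+s_2}.$$

Approach $(0,y_0)$ with $x\downarrow0$. Now $k_1=O(x)$ and $x\psi_1(x)\to0$, so
$$\psi_2(y_0)=\frac{s_2\,p}{1+s_1}.$$

Insert these values in (8) and multiply by $(1+s_1)(1+s_2)=2+s_1s_2$. The result is $3s_1s_2\,p=s_1s_2(1+s_1)$. ∎

## 4. Fluid paths

We return to dimension $d$ and assume $N\ge1600$. From now on, a fluid path is a solution $(z,y)$ of the reflection problem
$$z(t)=z(0)+\theta_Nt+R_Ny(t).$$
Such a path is not determined by its starting point, and the results of this section hold for all of them. We show that every path meets the ray spanned by
$$w=e_4+e_5,$$
and we compute the gain between two visits to this ray.

### 4.1. Approximation and velocities

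**Lemma 9 (Fluid approximation).** *Fix $N$, a compact set $F\subset\mathbb R_+^d$, and $T,\zeta>0$. There are $\varepsilon,C>0$ such that the following holds. Suppose that the data are within $\varepsilon$ of $(\theta_N,\Sigma_s,R_N)$ for some $s$, and that $Z(0)/n\in F$. Then, with probability at least $1-C/n$, the path $n^{-1}(Z,Y)(n\,\cdot)$ is within $\zeta$ on $[0,T]$ of a fluid path started in $F$.*

*Proof.* Consider a sequence of solutions for which $(\theta,R)\to(\theta_N,R_N)$ and $n^{-1}\sup_{t\le Tn}|W(t)|\to0$. By (F2), the rescaled paths have a uniformly convergent subsequence, and the limit is a fluid path started in $F$. So, for small $\varepsilon$, the conclusion holds on the event $\sup_{t\le Tn}|W(t)|\le\varepsilon n$. Doob's inequality bounds the probability of the complement by $C/n$. ∎

Fluid paths are Lipschitz by (F2). Call $t>0$ *regular* if $(z,y)$ is differentiable at $t$. At a regular time, $z_i>0$ implies $\dot y_i=0$, and $z_i=0$ implies $\dot z_i=0$. Since $R_N$ is non-negative with unit diagonal, it follows that $\dot y_i\le-(\theta_N)_i$. In particular,
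$$0\le\kappa:=N^{-2}\dot y_1\le4/N.$$
Subtracting $2N^2$ times the third equation from the second gives
$$\dot z_2-2N^2\dot z_3=-N+\dot y_2+(N-\tfrac75)\dot y_4.\tag{9}$$
Write $S=z_1+z_2$. The five phases in the next lemma partition the orthant.

**Lemma 10 (Velocities).** *At regular times the following hold.*

| Phase | Definition | $(\dot z_3,\dot z_4,\dot z_5)$ | Bound on $\dot S$ |
|---|---|---|---|
| I | $z_4=0<z_5$ | $\big(N^{-2}(\frac15+\dot y_1),\,0,\,-1\big)$ | $\dot S\le2$ |
| II | $z_5=0<z_3$ | $\big(-1+\kappa,\,\frac53N^2,\,0\big)$ | $\dot S\le4N^2$ |
| III | $z_3=0<z_4$ | $(0,\,-1,\,1-2\kappa)$ | $\dot S\le-N$ if $S>0$ |
| IV | $z_3,z_4,z_5>0$ | $(-1+\kappa,\,-1,\,-1)$ | $\dot S\le4N^2$ |
| V | $z_3=z_4=z_5=0$ | $(0,0,0)$ | $\dot S\le-N/3$ if $S>0$ |

*In phase I we also have $\dot y_1,\dot y_2\le1$ and*
$$\dot z_1=-1+\dot y_1+2\dot y_2,\qquad\dot z_2=-1+2\dot y_1+\dot y_2.\tag{10}$$
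*A path in phase I, II or III stays in that phase until $z_5$, $z_3$ or $z_4$, respectively, vanishes.*

*Proof.* *Phase I.* Here $\dot y_5=0$, and row 4 gives $\dot y_4=1$. Row 3 then gives $\dot z_3>0$, which forces $z_3>0$ and $\dot y_3=0$. This proves the stated velocities and (10). The bounds on $\dot y_1$, $\dot y_2$ and $\dot S$ follow from (10).

*Phases II and IV.* In phase II, $\dot y_3=0$ and $\dot y_5=1$. Hence $\dot z_4>0$ and $\dot y_4=0$. In phase IV, $\dot y_3=\dot y_4=\dot y_5=0$. In both phases, $z_2>0$ implies $\dot z_2\le-2N^2+7N<0$, and $z_1>0$ implies $\dot z_1\le-4N+2(2N^2+N)\le4N^2$.

*Phase III.* Here $\dot y_4=0$ and $\dot y_3=1-\kappa$. Hence $\dot z_5>0$ and $\dot y_5=0$. By (9), $\dot z_2=-N+\dot y_2$, so $\dot y_2\le N$. Thus $z_2>0$ implies $\dot z_2=-N$, and $z_1>0$ implies $\dot z_1\le-2N$.

*Phase V.* Rows 4, 5 and 3 give in turn $\dot y_5\le N^{-2}$, $\dot y_3\ge1/3$ and $\dot y_4\le2/3$. By (9), $z_2>0$ implies $\dot z_2\le-N/3$, and in all cases $\dot y_2\le N(1-\dot y_4)+2$. So $z_1>0$ implies $\dot z_1\le-2N(1-\dot y_4)+4\le-N/3$.

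For the last assertion, note that while $z_5>0$ we have $\dot z_4=-1$ whenever $z_4>0$. So $z_4$ cannot leave $0$. The other two cases are identical. ∎

### 4.2. Returns to the ray

Define the cone
$$\mathcal A=\{z\in\mathbb R_+^d:\ z_5>0,\ |z-z_5w|\le N^{-3}z_5\}.$$
In the next statement the constants in $O(1/N)$ are absolute.

**Proposition 11 (One turn).** *Let $z(0)\in\mathcal A$ with $z_5(0)=1$. At time $t_0=z_4(0)$ the path is at $Te_5$, where $T=2+O(1/N)$. It then spends time $T$ in phase I. Put*
$$\varphi=\frac{y_1(t_0+T)-y_1(t_0)}{T}\in[0,1].$$
*The path next goes through phase II and enters phase III. During that phase, at a time in $[2,6]$, it passes through the point $gw$, where*
$$g=\frac{1+5\varphi}{3}+O(1/N).\tag{11}$$
*Up to that time, $|z|$ is bounded below by a positive constant depending only on $N$.*

*Proof.* We apply Lemma 10 repeatedly. The path spends time at most $2N^{-3}$ in phase IV and enters phase III with $S\le9/N$. There $S$ vanishes within time $9/N^2$ and stays zero. Coordinates of index above 5 vanish by time $N^{-3}$ and stay zero. This proves the first assertion.

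At the end of phase I we have $z_3=N^{-2}(\frac15+\varphi)T$ and $S\le2T$. The duration of phase II lies between this value of $z_3$ and $(1-4/N)^{-1}$ times it. At the end of phase II, therefore,
$$z_4=T':=\frac{1+5\varphi}{3}\,T\,\big(1+O(1/N)\big)\ge\frac T3,\qquad S\le7T.$$

In phase III, $S$ vanishes within time $7T/N$. The coordinates $z_4$ and $z_5$ meet later, after time at least $T'/2\ge T/6$. Their common value is $\frac12T'(1+O(1/N))$, which proves (11). The bounds on the time and on $|z|$ follow from this description. ∎

**Proposition 12 (Arbitrary starting points).** *There is $C_N$ such that every fluid path with $|z(0)|\le1$ meets $\{xw:x\ge0\}$ before time $C_N$.*

*Proof.* After time $1$ the coordinates of index above 5 are zero. Put
$$V=S+5N^2z_3+9z_5 .$$
By Lemma 10, $\dot V\le-1$ at every regular time, unless $S=0$ and the phase is III or V. Since $V\ge0$, this exception occurs at some time in $[1,V(1)+2]$.

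If the phase is V, the path is at the origin. If the phase is III, the path reaches a point $Te_5$ with $T>0$. The proof of Proposition 11 then takes it to the ray within a further time $O(T)$. All these times are bounded, because fluid paths are uniformly Lipschitz. ∎

## 5. One turn of the random process

The fluid equations do not determine the number $\varphi$ in (11). In this section we show that the noise selects $\varphi=1$ with probability close to $p(s)$, and $\varphi=0$ with probability close to $1-p(s)$.

In Lemmas 13 and 14, $N$ is fixed and we work along a sequence for which
$$(\theta,\Sigma,R)\to(\theta_N,\Sigma_s,R_N),\qquad n\to\infty.\tag{12}$$
Write $W=\Sigma^{1/2}B$, where $B$ is a standard Brownian motion, and put $W^0=\Sigma_s^{1/2}B$. We move the perturbation of the data into the noise:
$$Z(t)=Z(0)+D(t)+\theta_Nt+R_NY(t),\qquad D(t)=W(t)+(\theta-\theta_N)t+(R-R_N)Y(t).$$
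By (F2), uniformly in $u\le t$,
$$\operatorname{osc}(D-W^0,[u,t])\le o(1)\big(t-u+\operatorname{osc}(B,[u,t])\big),\tag{13}$$
where $o(1)$ is deterministic. Note that $W_i^0=0$ for $i\ge3$.

Let $\tau$ and $\tau'$ be the first zeros of $Z_4$ and $Z_5$.

### 5.1. Position at the time of release

**Lemma 13.** *Assume (12), with $Z(0)\in\mathcal A$ and $Z_5(0)=n$. Then*
$$\liminf\ \mathbb P\Big[\tau<\tau',\ Z_5(\tau)\ge n,\ \max_{i\le3}Z_i(\tau)\le80N^{-1/4}\Big]\ge1-C_dN^{-1/4},$$
*where $C_d$ depends only on $d$.*

*Proof.* By Lemma 9 and Proposition 11, with probability tending to one we have $n/2\le\tau<\tau'$ and $Z_5(\tau)\ge n$. Here we use that $y_4$ grows at rate $1$ after $t_0$, which forces $Z_4$ to vanish. We work on this event. Then $Y_4=Y_5=0$ on $[0,\tau]$.

*Step 1: the noise before $\tau$.* For $j\ge0$, let $h_j=2^jN^{-3/4}$, and let $\tau_j$ be the first time that $Z_4\le h_j$. These are stopping times, and $\tau_j=0$ for large $j$. By Doob's inequality, the bounds
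$$\operatorname{osc}(B,[\tau_j,\tau_j+2h_j])\le N^{1/2}h_j\qquad(j\ge0)\tag{14}$$
all hold outside an event of probability at most $\sum_jC/(Nh_j)\le C_dN^{-1/4}$. Assume (14).

By (13) and row 4, far enough along the sequence we have, for all $j$,
$$|Z_4(t)-Z_4(\tau_j)+(t-\tau_j)|\le h_j/2\qquad\text{for }\tau_j\le t\le\tau\wedge(\tau_j+2h_j).$$
Therefore $\tau\le\tau_j+2h_j$. Moreover $\tau-\tau_j\ge h_j/2$ if $\tau_j>0$.

Given $t\le\tau$, take the least $j$ with $\tau_j\le t$. If $j\ge1$, then $t<\tau_{j-1}$, so $\tau-t\ge h_j/4$. In all cases (14) gives
$$\operatorname{osc}(B,[t,\tau])\le4\omega(t),\qquad \omega(t):=N^{-1/4}+N^{1/2}(\tau-t).$$
By (13), far enough along the sequence, the oscillations of $D_1$, $D_2$ and $N^2D_3$ on $[t,\tau]$ are each at most $5\omega(t)$. The initial values $Z_1(0)$, $Z_2(0)$ and $N^2Z_3(0)$ are at most $n\le\omega(0)$.

*Step 2: the three coordinates.* We apply (F4) to one row at a time. Let $u\le t\le\tau$. Since $Y_2$ is non-decreasing, row 1 gives
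$$Y_1(t)-Y_1(u)\le4N(t-u)+5\omega(u).$$
Row 3 then gives
$$N^2Z_3(t)\le\max_{u\le t}\big[11\omega(u)-(N^2-4N)(t-u)\big]=11\omega(t).$$

By the combination of rows used in (9), $Z_2$ is the one-dimensional reflection of
$$-Nt+D_2(t)-2N^2D_3(t)+2N^2\big(Z_3(t)-Z_3(0)\big).$$
The sum of the terms after $-Nt$ has oscillation at most $37\omega(u)$ on $[u,\tau]$. As $N^{1/2}\ge40$, we obtain
$$Z_2(\tau)\le38\omega(\tau),\qquad Y_2(\tau)-Y_2(u)\le N(\tau-u)+37\omega(u).$$

Returning to row 1,
$$Z_1(\tau)\le\max_{u\le\tau}\big[80\omega(u)-2N(\tau-u)\big]=80\omega(\tau).$$
Since $\omega(\tau)=N^{-1/4}$, the lemma follows. ∎

### 5.2. Choice of an axis

Define the events
$$E_1=\{Y_2(\tau')-Y_2(\tau)\le\sqrt n\},\qquad E_2=\{Y_1(\tau')-Y_1(\tau)\le\sqrt n\}.$$

**Lemma 14.** *Assume (12). Suppose that the starting points satisfy $Z_4(0)=0$, $Z_5(0)\to\infty$, and $(Z_1,Z_2,Z_3)(0)\to(u,v,x)$. Then, for $i=1,2$,*
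$$\liminf\mathbb P[E_i]\ge f_i(s;u,v).$$

*Proof.* Here $\tau=0$.

*Step 1: bounded times.* By (F2), the processes $(Z_1,\dots,Z_4,Y,B)$ are tight. Every limit point solves the first four equations with drift $\theta_N$, matrix $R_N$, noise $W^0$, and $Y_5=0$.

In the limit, row 4 gives $Z_4=0$ and $Y_4(t)=t$. Row 3 is then the reflection of the non-decreasing path $x+N^{-2}(t/5+Y_1(t))$. So $Y_3=0$ and $Z_3(t)\ge t/(5N^2)$. Rows 1 and 2 reduce to (3). By uniqueness in law, $(Z_1,Z_2)$ converges to $Q$ started from $(u,v)$.

We treat $i=1$. Fix $H,t_1>0$. There are numbers $\eta\to0$ along the sequence such that the event
$$\Omega_1=\Big\{t_1<\tau',\ \ (Z_2-2Z_1)(t_1)>H,\ \ Z_3(t_1)>\frac{t_1}{10N^2},\ \ Z_4(t_1)<\eta\Big\}$$
satisfies $\liminf\mathbb P[\Omega_1]\ge\mathbb P_{(u,v)}[X_1(t_1)>H]$.

*Step 2: times of order $n$.* Let $b(t)$ be the increment of $W_2^0-2W_1^0$ over $[t_1,t_1+t]$. For $M>0$, let $\Omega_2$ be the event that, for all $t\ge0$,
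$$b(t)>-\frac{H+t}{2},\qquad \operatorname{osc}(B,[t_1,t_1+t])\le M(1+t).$$
Since $b$ has variance at most $4$, we have $\mathbb P[\Omega_2^c]\le e^{-H/8}+\delta_M$, where $\delta_M\to0$ as $M\to\infty$.

Work on $\Omega_1\cap\Omega_2$, from time $t_1$ until one of $Z_2,Z_3,Z_5$ vanishes. During this period $Y_2,Y_3,Y_5$ are constant. By (13) and row 4, the increment of $Y_4$ over $[t_1,t_1+t]$ is $t+o(1)(1+t)$, uniformly in $t$. Substituting in the first three rows gives
$$Z_3(t_1+t)\ge\frac{t_1+2t}{10N^2}-o(1)(1+t),$$
$$(Z_2-2Z_1)(t_1+t)\ge H+t+b(t)-o(1)(1+t).$$
Far enough along the sequence, both right sides are positive for all $t\ge0$. So $Y_2$ is constant on $[t_1,\tau')$. Since $Y_2(t_1)$ is tight,
$$\liminf\mathbb P[E_1]\ge\mathbb P_{(u,v)}[X_1(t_1)>H]-e^{-H/8}-\delta_M .$$
Let $M$, then $t_1$, then $H$ tend to infinity. For $i=2$, use $Z_1-2Z_2$ in the same way. ∎

### 5.3. The gain

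Let $Z(0)\in\mathcal A$, and call $n=Z_5(0)$ its *size*. Let $\sigma'$ be the first time that $Z_5\le n/10$. Define
$$\sigma=7n\wedge\inf\{t\ge\sigma':Z_5(t)\ge\max(Z_4(t),n/5)\},\qquad G=Z_5(\sigma)/n .$$
We call $[0,\sigma]$ a *turn* and $G$ its *gain*.

**Theorem 15 (Gain of a turn).** *Let $\Lambda\subset(0,1)$ be compact and let $0<\gamma<1/20$. For every sufficiently large $N$ there are $\varepsilon,c,C,n_0>0$ with the following property. Say that a turn succeeds if*
$$Z(\sigma)\in\mathcal A,\qquad\sigma\ge n,\qquad\min_{[0,\sigma]}|Z|\ge cn,\qquad \tfrac13-\gamma\le G\le2+\gamma.$$
*If $s\in\Lambda$, the data are within $\varepsilon$ of $(\theta_N,\Sigma_s,R_N)$, and $Z(0)\in\mathcal A$ has size $n\ge n_0$, then*
$$\mathbb P[\text{failure}]\le C/n,\tag{15}$$
$$\mathbb P[\text{success},\,G\ge2-\gamma]\ge p(s)-\gamma,\qquad
\mathbb P[\text{success},\,G\le\tfrac13+\gamma]\ge1-p(s)-\gamma.\tag{16}$$

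*Proof.* Take $N$ so large that the error in (11) is less than $\gamma/2$.

For a fluid path as in Proposition 11, the rule defining $\sigma$ selects the visit to $gw$. Near that visit $z_5-z_4$ increases at rate at least $1$. So if the rescaled process is uniformly close to the fluid path on $[0,7]$, then $\sigma/n$ is close to the time of the visit and $Z(\sigma)/n$ is close to $gw$. Lemma 9 now gives (15).

By Lemma 5 and Theorem 8, we may also take $N$ so large that, for all $s\in\Lambda$ and $i=1,2$,
$$(1-C_dN^{-1/4})\min_{0\le u,v\le80N^{-1/4}}f_i(s;u,v)\ge f_i(s;0,0)-\gamma/2 .$$

Suppose that no choice of $\varepsilon$ and $n_0$ gives (16). Since $\Lambda$ is compact, there is a sequence of counterexamples satisfying (12) for some $s\in\Lambda$. Lemmas 13 and 14, with the strong Markov property at $\tau$, give
$$\liminf\mathbb P[E_i]\ge f_i(s;0,0)-\gamma/2.\tag{17}$$
Lemma 14 applies uniformly to the possible values of $Z(\tau)$, because it holds along every sequence whose first three coordinates converge.

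With probability tending to one, the turn succeeds and the rescaled process is within $o(1)$ of a fluid path. The interval $[\tau/n,\tau'/n]$ then covers phase I of that path up to $o(1)$.

On $E_2$ this gives $\varphi=o(1)$. On $E_1$, the increment of $y_2$ during phase I is $o(1)$. Integrating the first equation of (10) from $z_1=0$ then gives $\varphi\ge1-o(1)$. By (11), eventually $G\ge2-\gamma$ on $E_1$ and $G\le\frac13+\gamma$ on $E_2$. With (17), this contradicts the choice of the sequence. ∎

## 6. Recurrence classification

We now compare successive gains with independent random variables. Let $p=p(s)$. The ideal gain $\xi$ equals $2$ with probability $p$ and $1/3$ otherwise. It satisfies
$$\mathbb E\xi=\frac{8+5s}{9},\qquad \mathbb E\log\xi=\frac{\log6}{3}\,(s-s^*),\qquad\mathbb E\xi^2>\frac43 .\tag{18}$$
We use three approximations of $\xi$:

- $\xi^+$ equals $\frac13+\gamma$ with probability $1-p-\gamma$, and $2+\gamma$ otherwise;
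- $\xi^-$ equals $2-\gamma$ with probability $p-\gamma$, and $\frac13-\gamma$ otherwise;
- $\xi^0$ equals $2-\gamma$, $\frac13-\gamma$ and $0$ with probabilities $p-\gamma$, $1-p$ and $\gamma$.

Let $\Lambda$ be as in Theorem 1. By (18) and compactness, we can choose $q_0\in(0,1)$, and then $\gamma$, such that for all $s\in\Lambda$,
$$\begin{aligned}
&\mathbb E\xi^+<1\ \text{ if }s<\tfrac15,&&\mathbb E(\xi^+)^{q_0}<1\ \text{ if }s<s^*,\\
&\mathbb E\xi^0>1\ \text{ if }s>\tfrac15,&&\mathbb E\log\xi^->0\ \text{ if }s>s^*,\qquad\mathbb E(\xi^0)^2>1 .
\end{aligned}\tag{19}$$
Fix $N$ and $\varepsilon$ as in Theorem 15, and put $\zeta=4^{-1/q_0}$.

After reducing $\varepsilon$, Lemma 9 and Proposition 12 give the following *recovery step*. From any point of large norm $n$, run the process until it enters $\mathcal A\cup\{|z|\le\zeta n\}$, but for no longer than $C_Nn$. With probability at least $1-C/n$, it enters this set at a point of norm at most $Cn$. Indeed, an approximating fluid path meets the ray at some point $xw$. If $x\le\zeta/2$, the process is then in the ball. If $x>\zeta/2$ and the approximation is fine enough, it is in $\mathcal A$.

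From now on the data are fixed as in Theorem 1.

**Proposition 16 (Recurrence).** *If $s<s^*$, then $Z$ is recurrent. If $s<1/5$, it is positive recurrent.*

*Proof.* Take $q=q_0$ for the first assertion and $q=1$ for the second. Then $m=\mathbb E(\xi^+)^q<1$. By (16), every turn of size at least $n_0$ satisfies $\mathbb E[G^q;\text{success}]\le m$.

Fix an integer $J$. From a point of large norm $n$, perform the recovery step. If it succeeds and ends outside $\{|z|\le\zeta n\}$, perform $J$ turns, stopping at the first failure. Let $\bar\sigma$ be the final time.

We have $\bar\sigma\le C_Jn$. Every turn starts with size at least $4^{-J}\zeta n/2$, so the probability of any failure is $O(1/n)$. By (F2), $\mathbb E|Z(\bar\sigma)|^2=O(n^2)$. By Hölder's inequality, failures contribute $o(n^q)$ to $\mathbb E|Z(\bar\sigma)|^q$. Hence
$$\mathbb E|Z(\bar\sigma)|^q\le\big(\zeta^q+Cm^J+o(1)\big)n^q,$$
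where $C$ does not depend on $J$. Choose $J$, and then $n_1$, so that the right side is at most $n^q/2$ for $n>n_1$.

Repeat this procedure until one repetition ends in the ball $\{|z|\le n_1\}$. Let $r_0,r_1,\dots$ be the starting norms of the repetitions performed. Then
$$\mathbb E\sum_jr_j^q\le2r_0^q .$$
As each $r_j$ exceeds $n_1$, there are finitely many repetitions, and the ball is reached almost surely. When $q=1$, the mean time needed is at most $2C_Jr_0$.

By (F3), from any point of the ball, a given neighborhood of the origin is reached within unit time with probability bounded below. By (F2), the norm after that unit time has bounded mean. Repeated trials prove both assertions. ∎

**Proposition 17 (Long excursions).** *If $s>1/5$, then $Z$ is not positive recurrent. For every $s\in\Lambda$, any stationary distribution of $Z$ has infinite mean.*

*Proof.* Take $q=1$ for the first assertion and $q=2$ for the second. Then $m=\mathbb E(\xi^0)^q>1$. With the constants of Theorem 15, choose $n_1\ge\max(n_0,4)$ such that $C/n_1\le\gamma$ and $cn_1>1$.

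Start in $\mathcal A$ with size $n\ge n_1$. Perform turns until one fails or the size falls below $n_1$. By (15) and (16), conditionally on the past, $G\mathbf 1_{\text{success}}$ stochastically dominates $\xi^0$. On an enlarged space we can therefore construct independent copies $\xi_j$ of $\xi^0$ that bound these variables from below, as long as turns are performed. Put $\Pi_j=\xi_1\cdots\xi_j$.

Let $T_1$ be the hitting time of $\mathbb B=\{|z|\le1\}$. Suppose that $\Pi_1,\dots,\Pi_j\ge1$. Then the first $j$ turns succeed and avoid $\mathbb B$, and the $j$th starts with size at least $n\Pi_j/2$. So, for some $c'>0$,
$$\mathbb E\sum_{k\in\mathbb N,\ k<T_1}|Z(k)|^{q-1}
\ \ge\ c'\,\mathbb E\big[\Pi_j^q;\ \Pi_1,\dots,\Pi_j\ge1\big]
\ =\ c'm^j\,\widetilde{\mathbb P}[\Pi_1,\dots,\Pi_j\ge1].\tag{20}$$
Under $\widetilde{\mathbb P}$, the $\xi_j$ are independent with law $m^{-1}x^q\,\mathbb P[\xi^0\in dx]$.

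The convex function $r\mapsto\log\mathbb E(\xi^0)^r$ is negative at $0+$ and positive at $q$. Its derivative at $q$, which is $\widetilde{\mathbb E}\log\xi_1$, is therefore positive. A random walk with positive drift stays non-negative with positive probability. Letting $j\to\infty$, we see that the left side of (20) is infinite. For $q=1$ this means $\mathbb ET_1=\infty$.

Now let $q=2$, and let $\pi$ be a stationary distribution. Put $T^+=\min\{k\ge1:Z(k)\in\mathbb B\}$. Decomposing the stationary chain $(Z(k))$ at its last visit to $\mathbb B$ gives
$$\int|z|\,\pi(dz)\ge\int_{\mathbb B}\pi(dz)\ \mathbb E_z\sum_{0\le k<T^+}|Z(k)| .$$
By (F3), $\pi(\mathbb B)>0$, and from each point of $\mathbb B$ the chain enters $\mathcal A\cap\{z_5>n_1\}$ in one step with positive probability. The right side is thus infinite by (20). ∎

**Proposition 18 (Transience).** *If $s>s^*$, then $Z$ is transient.*

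*Proof.* Start in $\mathcal A$ with size $n\ge n_0$. Perform turns until one fails or the size falls below $n_0$. By (16), we can construct independent copies $\xi_j$ of $\xi^-$ such that the $j$th gain is at least $\xi_j$ whenever that turn is performed and succeeds.

Let $\lambda=\frac12\mathbb E\log\xi^->0$. The event
$$\{\xi_1\cdots\xi_j\ge e^{\lambda j}\text{ for all }j\}$$
has a probability $c_1>0$ that does not depend on $n$. By (15), the probability that turn $j+1$ starts with size at least $ne^{\lambda j}$ and fails is at most $Ce^{-\lambda j}/n$. For large $n$, these bounds sum to less than $c_1/2$. So with probability at least $c_1/2$, all turns succeed and their sizes tend to infinity. On that event $|Z(t)|\to\infty$.

By (F3), the function $h(z)=\mathbb P_z[|Z(t)|\to\infty]$ is therefore bounded away from zero on compact sets. By Lévy's zero–one law, $h(Z(t))\to0$ almost surely on the event that $|Z(t)|$ does not tend to infinity. But on that event $Z$ visits some compact set at arbitrarily large times. The event thus has probability zero. ∎

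*Proof of Theorem 1.* A positive recurrent SRBM has a stationary distribution; see [6] and [3, Appendix A]. Statements 1 and 2 follow from Propositions 16 and 17. Statement 3 is Proposition 18. ∎
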